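# Exact membership in moment cones in polynomial time for separated spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that decides exactly whether a rational weight lies in the moment cone of an arbitrary representation of a connected reductive group. If it does not, the algorithm returns a violated inequality. The running time is polynomial in the dimension of the representation, the bit length of the input, and the inverse of a relative eigenvalue gap. It does not depend on the distance from the weight to the boundary of the cone. In particular, the pure-state quantum marginal problem for three parties is in P whenever consecutive nonzero eigenvalues differ by a factor $1+1/\mathrm{poly}$. Asymptotic positivity of Kronecker coefficients is in P for partitions with distinct parts written in unary.

## 1. Introduction

### The problem

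Let $G$ be a connected complex reductive group with a maximal compact subgroup acting unitarily on $V=\mathbb C^m$. Let $\mathfrak a\cong\mathbb R^r$ be the real Cartan subalgebra. We assume that the standard basis $e_1,\dots,e_m$ consists of weight vectors, with weights $\varphi_1,\dots,\varphi_m$. Thus $H\in\mathfrak a$ acts diagonally, with entries $H_a=\varphi_a(H)$.

For each of the $N$ positive roots $\alpha$, fix an $\mathfrak{sl}_2$-triple $(E_\alpha,h_\alpha,E_\alpha^*)$. Inner products are antilinear in the first argument. Put
$$q_X(w)=\langle w,Xw\rangle .$$
Call $w$ *aligned* if $q_{E_\alpha}(w)=0$ and $q_{h_\alpha}(w)\ge0$ for all $\alpha>0$. The *moment cone* $\mathcal C\subset\mathfrak a^*$ consists of the functionals $H\mapsto q_H(w)$ with $w$ aligned.

By Mumford's theorem [NM], $\mathcal C$ is a rational polyhedral cone, generated by the highest weights occurring in $\operatorname{Sym}(V)$. It is the Mumford cone of [BVW] for the dual representation.

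We assume that some rational central element $I\in\mathfrak a$ acts with all eigenvalues at least $1$. This holds if $G$ contains the scalars, and for quivers without cycles. Then $P=\{p\in\mathcal C:p(I)=1\}$ is the moment polytope. The problem is to decide whether a given rational $\lambda$ lies in $\mathcal C$.

### Previous results

Baldoni, Vergne and Walter [BVW] describe $\mathcal C$ for quivers by a Horn-type recursion. For general representations, complete lists of inequalities come from Ressayre [R] and Vergne–Walter [VW1], and for quantum marginals from Klyachko [K]. See [BDR] for their computation. These lists can be exponentially long.

Exact polynomial-time algorithms are known when there is a small linear programming model. Examples are tori, tensor product cones [KT, BZ], and quivers [CCK, VW2]. To my knowledge no such model is known for the Kronecker cone, the moment cone of $\mathbb C^{n_1}\otimes\mathbb C^{n_2}\otimes\mathbb C^{n_3}$.

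The best general results are the following.

* Membership is in $\mathrm{NP}\cap\mathrm{coNP}$, by Bürgisser, Christandl, Mulmuley and Walter [BCMW].
* Membership up to additive error $\epsilon$ can be decided by randomized scaling algorithms in time polynomial in $1/\epsilon$ [B1, B2]. Doğan, Sakabe and Walter [DSW] recently obtained convex optimization over moment polytopes, also with polynomial dependence on $1/\epsilon$.

Exact membership requires exponentially small $\epsilon$, so these bounds become exponential. The parameters governing scaling methods and geodesic interior-point methods [HNW] can be exponentially bad already for 3-tensors [FR].

### The new result

Say that $\alpha$ *moves* $e_a$ if $E_\alpha e_a\neq0$ or $E_\alpha^*e_a\ne0$. For each $\alpha>0$, choose a rational $Z_\alpha\in\mathfrak a$ such that
$$(Z_\alpha)_a\ge0\ \text{ for all }a,\qquad (Z_\alpha)_a\ge1\ \text{ whenever $\alpha$ moves }e_a .$$
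The choice $Z_\alpha=I$ is always allowed. For rational $0<\delta\le1$, call $\lambda$ **$\delta$-separated** if
$$\lambda(h_\alpha)\ \ge\ \delta\,\lambda(Z_\alpha)\ >\ 0\qquad\text{for all }\alpha>0. \tag{1}$$

The input consists of the weights, roots, coroots, $I$, the $Z_\alpha$, $\delta$ and $\lambda$, all in binary, together with the matrices $E_\alpha$. Let $L$ be its length. We assume that the entries of $E_\alpha$ can be computed to $\ell$ bits in time polynomial in $L+\ell$. Square roots of rationals, for instance, are allowed. Let $n\ge2$ bound $m$, $r$, $N$, and the eigenvalues of $I$ and of the $Z_\alpha$.

**Theorem.** *There is a deterministic algorithm, running in time $\mathrm{poly}(n,L,1/\delta)$, that decides exactly whether a rational $\delta$-separated $\lambda$ belongs to $\mathcal C$. If it does not, the algorithm returns a rational $H\in\mathfrak a$ with $\lambda(H)>0$ and $p(H)\le0$ for all $p\in\mathcal C$.*

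The weight may lie on the boundary of $\mathcal C$, or exponentially close to it on either side.

**Corollary A (quantum marginals).** *Let $\lambda^{(1)},\dots,\lambda^{(d)}$ be positive rational probability vectors of lengths $n_1,\dots,n_d$, with $\lambda^{(k)}_{i+1}\le(1-\delta)\lambda^{(k)}_i$. One can decide exactly whether they are the marginal spectra of a pure state, in time polynomial in $n_1\cdots n_d$, the bit length, and $1/\delta$.*

Only ratios of eigenvalues are constrained here. The eigenvalues and their differences may be exponentially small. Zero eigenvalues are handled by deleting them.

**Corollary B (Kronecker cone).** *Given partitions $\lambda,\mu,\nu$ of $k$, each with distinct parts, one can decide in time $\mathrm{poly}(k)$ whether the Kronecker coefficient $g(t\lambda,t\mu,t\nu)$ is positive for some integer $t\ge1$.*

**Corollary C (fermions).** *Let $1\ge\lambda_1>\dots>\lambda_d\ge0$ be rational numbers with integer sum $k\ge1$. Suppose that*
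$$\lambda_i-\lambda_j\ge\delta\min(\lambda_i+\lambda_j,\ 2-\lambda_i-\lambda_j)\qquad(i<j).$$
*One can decide exactly whether they are the occupation numbers of a pure $k$-fermion state, in time polynomial in $\binom dk$, the bit length, and $1/\delta$.*

**Corollary D (optimization).** *A rational linear function can be optimized exactly over*
$$\{p\in P:\ p(h_\alpha)\ge\delta\, p(Z_\alpha),\ \ p(Z_\alpha)\ge2^{-\ell}\ \text{ for all }\alpha>0\}$$
*in time polynomial in $n$, $\ell$, $1/\delta$ and the input length.*

The unrestricted membership problem is not settled here. The theorem does not cover repeated nonzero eigenvalues, such as uniform marginals. It also concerns the cone of the whole representation, not that of a given orbit closure.

### Method

By the ellipsoid method [GLS], it suffices to solve the following problem. Given $H$ with $\lambda(H)=0$, either separate $\lambda$ from $\mathcal C$, or find $p\in\mathcal C$ with $p(I)\ge\frac12$ and $p(H)\ge-1$. Here $H$ may be exponentially large.

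We do this by local ascent on a quartic polynomial on $V$. Unlike scaling algorithms, the ascent is not confined to one orbit. Two facts make it efficient.

1. In a norm adapted to $H$ and $\lambda$, the quartic has polynomially bounded coefficients, however large $H$ is (§3).
2. In the same norm, every approximate local maximum of too small a value yields a separating inequality (§4).

The separating inequalities come from the covering condition of [R, VW1, BVW]. The second fact is a quantitative version, uniform in $H$, of the Hessian analysis at a facet in [VW1]. Steps along directions of positive curvature are standard in optimization; see [NP].

## 2. Two preliminary steps

Call a rational $H\in\mathfrak a$ a **cut for $\lambda$** if
$$\lambda(H)>0\qquad\text{and}\qquad\mathcal C\subset\operatorname{cone}\{\varphi_a:H_a\le0\}.$$
A cut is nonpositive on $\mathcal C$, so it separates $\lambda$ from $\mathcal C$.

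**Lemma 1 (covering).** *Let $S\subset V$ be spanned by some of the $e_a$. Suppose that $V=S+\sum_{\alpha>0}\mathbb C\,E_\alpha^*w_0$ for some $w_0\in S$. Then $\mathcal C$ lies in the cone generated by the weights of $S$.*

*Proof.* Let $U^-$ be the unipotent group with Lie algebra $\sum\mathbb CE_\alpha^*$. The map $U^-\times S\to V$ is a submersion at $(1,w_0)$, so its image is dense.

Let $f\in\operatorname{Sym}^kV$ be a highest weight vector. The nonzero polynomial $w\mapsto\langle f,w^{\otimes k}\rangle$ is $U^-$-invariant, so it does not vanish identically on $S$. Hence the weight of $f$ is a sum of $k$ weights of $S$. Apply Mumford's theorem. ∎

Some cases are immediate. If $N=0$, the problem is a linear program. Otherwise, if some $E_\alpha$ acts by zero, then $h_\alpha$ separates $\lambda$ from $\mathcal C$. By $\mathfrak{sl}_2$-theory, $E_\alpha$ and $h_\alpha$ have operator norm at most $m$. So if $\lambda(I)\le0$, then $h_\alpha-mI$ separates. We therefore assume that
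$$N\ge1,\qquad E_\alpha\ne0\ \text{ for all }\alpha,\qquad\lambda(I)=1 .$$

**Lemma 2 (a starting point).** *After changing $n$, $L$ and $1/\delta$ polynomially, we may assume that we know an aligned vector whose point $p_0\in\mathcal C$ is rational and $\delta$-separated, with $p_0(I)=1$.*

*Proof.* Let $V'=[\mathfrak g,\mathfrak g]\subset\operatorname{End}V$ be the adjoint representation, with inner product $\operatorname{tr}(X^*Y)$. Replace $V$ by $V\oplus V'$. Add to $G$ a central $\mathbb C^*$ whose generator $J$ acts as $0$ on $V$ and as $1$ on $V'$. Put $\lambda(J)=0$. The old cone is the face $p(J)=0$ of the new one, and separating inequalities restrict to it.

Replace $I$ by $I+J$, and $Z_\alpha$ by $Z_\alpha+(n+1)J$. Every root is a difference of weights of $V$. So the new $Z_\alpha$ has eigenvalues in $[1,2n+1]$ on $V'$. Condition (1) for $\lambda$ is unchanged.

Write $h=\sum_{\alpha>0}h_\alpha=\sum_ic_ih_{\alpha_i}$ in terms of the simple coroots, and put $e=\sum_i\sqrt{c_i}\,E_{\alpha_i}\in V'$. Then $(e,h,e^*)$ is a principal $\mathfrak{sl}_2$-triple, and $q_X(e)=\operatorname{tr}(Xh)$ for $X$ in the original $\mathfrak g$. Hence $e$ is aligned. Moreover,
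$$q_{h_\alpha}(e)=\tfrac12\alpha(h)\operatorname{tr}(h_\alpha^2)\ge2,\qquad\langle e,e\rangle=\tfrac12\operatorname{tr}(h^2)\le\tfrac12n^3 .$$
Normalize $e$, and replace $\delta$ by $\min(\delta,n^{-4})$. ∎

**Convention.** From now on, $A\lesssim B$ and $A=O(B)$ mean that $|A|\le(n/\delta)^CB$ for an absolute constant $C$. We choose rational parameters $\rho,\varepsilon,\tau,\eta$ in this order. Each is a sufficiently small inverse polynomial in $n/\delta$, given the earlier ones. Implied constants never depend on these parameters, on $\lambda$, or on $H$.

## 3. The rescaled quartic

In §§3–4, fix a rational $\delta$-separated $\lambda$ with $\lambda(I)=1$, and a rational $H\in\mathfrak a$ with $\lambda(H)=0$. Put $g_\alpha=\lambda(h_\alpha)$. Let $(Y_j)$ be the list of the $2N+1$ elements
$$I,\qquad Z_\alpha/\lambda(Z_\alpha),\qquad h_\alpha/g_\alpha .$$
Each satisfies $\lambda(Y_j)=1$. Define
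$$D=I+\sum_{\alpha>0}\frac{Z_\alpha}{\lambda(Z_\alpha)},\qquad W=\operatorname{diag}(D_a+|H_a|),\qquad\|w\|^2=\langle w,Ww\rangle .$$
Then $D_a\ge1$ and $\lambda(D)=N+1$.

For a matrix $X$, use the Frobenius norm to define a form norm and an operator norm:
$$|X|_f=\|W^{-1/2}XW^{-1/2}\|_F,\qquad|X|_o=\|W^{1/2}XW^{-1/2}\|_F .$$
These satisfy
$$|\langle u,Xv\rangle|\le|X|_f\|u\|\|v\|,\qquad\|Kv\|\le|K|_o\|v\|,\qquad|[X,K]|_f\le|X|_f\,(|K|_o+|K^*|_o). \tag{2}$$

We normalize each root vector in two ways:
$$f_\alpha=|E_\alpha|_f,\qquad X_\alpha=\frac{E_\alpha}{f_\alpha},\qquad K_\alpha=\frac{f_\alpha E_\alpha}{g_\alpha}.$$
Thus $|X_\alpha|_f=1$ and $[X_\alpha,K_\alpha^*]=h_\alpha/g_\alpha$.

The next lemma is the only place where the quantitative hypothesis (1) is used.

**Lemma 3.** *We have $|(Y_j)_a|\lesssim D_a$. The numbers $|Y_j|_f$, $|H|_f$, $|K_\alpha|_o$ and $|K_\alpha^*|_o$ are all $O(1)$.*

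*Proof.* Fix $\alpha$ and put $u=\delta/g_\alpha$. If $\alpha$ moves $e_a$, then
$$D_a\ge1/\lambda(Z_\alpha)\ge u .$$
Otherwise $h_\alpha e_a=0$. This gives $|(h_\alpha/g_\alpha)_a|\le(m/\delta)D_a$. The remaining claims about $Y_j$ and $H$ are immediate.

Put $M=|\alpha(D)|+|\alpha(H)|$. Suppose that $(E_\alpha)_{ba}\ne0$. Then $\alpha$ moves both $e_a$ and $e_b$, and $\varphi_b-\varphi_a=\alpha$. Hence
$$W_a,W_b\ge u,\qquad|W_a-W_b|\le M\le W_a+W_b .$$
It follows that
$$W_aW_b\ge\frac{u(u+M)}3,\qquad\max\Big(\frac{W_a}{W_b},\frac{W_b}{W_a}\Big)\le\frac{u+M}u .$$
So $f_\alpha\lesssim(u(u+M))^{-1/2}$, while $|E_\alpha|_o$ and $|E_\alpha^*|_o$ are $\lesssim((u+M)/u)^{1/2}$. The product of these two bounds is $1/u=g_\alpha/\delta$, which proves the claim about $K_\alpha$. ∎

Define
$$x_\alpha=q_{X_\alpha}(w),\qquad y_j=q_{Y_j}(w)-1,\qquad\Delta(w)=|x|^2+|y|^2,$$
where $|\cdot|$ is the Euclidean norm. Write $y_\alpha$ for the coordinate of $y$ that belongs to $h_\alpha/g_\alpha$. Our objective is
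$$\Phi(w)=\varepsilon\,q_H(w)-\Delta(w).$$
In the coordinates $W^{1/2}w$, it is a real quartic polynomial with coefficients $O(1)$.

### Rotations

For $c\in\mathbb C^N$, put
$$\kappa(c)=\sum_{\alpha>0}(\bar c_\alpha K_\alpha-c_\alpha K_\alpha^*).$$
This matrix is anti-Hermitian, and $|\kappa(c)|_o\lesssim|c|$. Along the curve $e^{s\kappa}w$, the derivative of $q_X$ is $q_{[X,\kappa]}$.

Apart from $[X_\alpha,K_\alpha^*]$, each commutator $[X_\alpha,K_\beta]$ or $[X_\alpha,K_\beta^*]$ is a multiple of a root vector. By (2) and Lemma 3 it has form norm $O(1)$. It is therefore an $O(1)$ multiple of some $X_{\alpha'}$ or $X_{\alpha'}^*$. Similarly, for $Y\in\mathfrak a$, the commutator $[Y,K_\alpha]$ is an $O(|Y|_f)$ multiple of $X_\alpha$. Hence, for every $w$,
$$q_{[X_\alpha,\kappa(c)]}(w)=-(1+y_\alpha)c_\alpha+O(|c||x|), \tag{3}$$
$$q_{[Y,\kappa(c)]}(w)=O(|Y|_f\,|c||x|)\qquad(Y\in\mathfrak a). \tag{4}$$

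**Lemma 4 (aligning).** *If $\Delta(w)\le\rho^2$, there is $p\in\mathcal C$ with*
$$p(I)\ge\tfrac12,\qquad|p(H)-q_H(w)|\lesssim\Delta(w).$$
*For rational $w$, this point can be computed to $\ell$ bits in time polynomial in $\ell$, $n$, $1/\delta$ and the bit length of the data.*

*Proof.* Put $c=x(w)$ and follow $e^{s\kappa(c)}w$ for $0\le s\le1$. As long as $|y|\le2\rho$ and $|x|\le2|c|$, equation (3) gives $|\dot x+c|\le|c|/2$. Hence $|x(s)|\le(1-s/2)|c|$. By (4), both $y$ and $q_H$ change by $O(|c|^2)$.

Repeat this step. Each repetition at least halves $|x|$. The total change in $y$ is $O(\rho^2)<\rho$, so the bound $|y|\le2\rho$ persists. The total change in $q_H$ is $O(|x(w)|^2)$.

The matrix $\kappa(c)$ is normal, and is similar to a matrix of Frobenius norm $O(|c|)$. Its usual operator norm is therefore $O(|c|)$, and the vectors converge geometrically. The limit has $x=0$ and $|y|\le2\rho$. It is thus aligned and gives the required $p$.

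Polynomially many repetitions give $\ell$ bits. Each is Lipschitz with constant $2^{\mathrm{poly}}$, so polynomial working precision suffices. ∎

## 4. Approximate local maxima give cuts

The differential of $\Phi$ at $w$ is $u\mapsto2\operatorname{Re}\langle Aw,u\rangle$, where
$$A=H'-\sum_{\alpha>0}(\bar x_\alpha X_\alpha+x_\alpha X_\alpha^*),\qquad H'=\varepsilon H-2\sum_jy_jY_j\in\mathfrak a .$$
Put $\gamma(w)=|W^{-1/2}Aw|$. In the rescaled coordinates the gradient has length $2\gamma(w)$. Put $R=2\sqrt{N+1}$.

**Lemma 5.** *Suppose that $\Delta(w)\le6\tau$.*

1. *If $\|w\|\ge R$, then $\gamma(w)\ge\varepsilon/4$.*
2. *If $\gamma(w)\le\eta$, then $\|w\|\le R$, $|x|\lesssim\eta$, and $|W^{-1/2}H'w|\lesssim\eta$.*

*Proof.* We have $q_D(w)\le2(N+1)$. So if $\|w\|\ge R$, Cauchy–Schwarz gives
$$|W^{-1/2}Hw|\,\|w\|\ \ge\ \sum_a|H_a||w_a|^2\ \ge\ \tfrac12\|w\|^2 .$$
Since $|A-\varepsilon H|_f\lesssim\sqrt\tau$, we obtain
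$$\gamma(w)\ge\big(\varepsilon/2-O(\sqrt\tau)\big)\|w\|\ge\varepsilon/4 .$$
This proves part 1, and the bound $\|w\|\le R$ in part 2.

By (3) and (4), the derivative of $\Phi$ in the direction $\kappa(x)w$ is
$$\big(2+O(\varepsilon+\sqrt\tau)\big)|x|^2\ \ge\ |x|^2 .$$
It is also at most $2\gamma(w)\|\kappa(x)w\|\lesssim\eta|x|$. Hence $|x|\lesssim\eta$. The last claim follows from $|A-H'|_f\lesssim|x|$. ∎

Put
$$\theta=\frac{\tau}{4(N+1)},\qquad\chi=\frac{\varepsilon\theta}3 .$$

**Proposition 6.** *There is an inverse polynomial $\zeta$, independent of $\eta$, with the following property. Let $w$ be rational, with*
$$\Delta(w)\le6\tau,\qquad\gamma(w)\le\eta,\qquad\Phi(w)\le-\tau/2 .$$
*Then either $H'-\theta D$ is a cut for $\lambda$, or $d^2\Phi_w(u,u)\ge\zeta\|u\|^2$ for some $u\ne0$.*

*Proof.* **Step 1: the candidate is positive on $\lambda$.** Lemma 5 gives $q_{H'}(w)=O(\eta)$. Also,
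$$\lambda(H')=-2\sum_jy_j,\qquad q_{H'}(w)=\varepsilon q_H(w)-2\sum_jy_j(1+y_j).$$
Therefore
$$\lambda(H')=q_{H'}(w)-\Phi(w)+|y|^2-|x|^2\ \ge\ \tau/2-O(\eta).$$
Since $\lambda(\theta D)=\tau/4$, we get $\lambda(H'-\theta D)>0$. The element $H'-\theta D$ is rational because $w$ and the $Y_j$ are.

**Step 2: the candidate subspace.** Let $S$ be spanned by the $e_a$ with $H'_a\le\theta D_a$. By Lemma 3 and the smallness of $y$, we have $\varepsilon|H_a|\le|H'_a|+D_a$ for all $a$. For $e_a\notin S$, this gives
$$W_a\le\frac{H'_a+2D_a}{\varepsilon}\le\frac{H'_a}{\chi}. \tag{5}$$
Let $w_0$ be the orthogonal projection of $w$ onto $S$, and put $\eta'=\eta/\chi$. By (5) and Lemma 5,
$$\|w-w_0\|\lesssim\eta' .$$

If $V=S+\sum\mathbb CE_\alpha^*w_0$, then $H'-\theta D$ is a cut by Lemma 1. Otherwise there is a vector $z$ with
$$z\perp S,\qquad z\perp E_\alpha^*w_0\ \text{ for all }\alpha>0,\qquad\|z\|=1 .$$
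Here orthogonality refers to the standard inner product. By (5), $q_{H'}(z)\ge\chi$.

**Step 3: a test curve.** For a matrix $X$, put $\beta(X)=\langle z,Xw\rangle+\langle w,Xz\rangle$. Put $d_\alpha=\langle z,X_\alpha w_0\rangle$, so that $|d_\alpha|\lesssim1$. Replacing $w$ by $w_0$ and using the orthogonality relations gives
$$\beta(X_\alpha)=d_\alpha+O(\eta'),\qquad\beta(Y_j)=O(\eta').$$

Let $c_\alpha=d_\alpha/(1+y_\alpha)$ and $\kappa=\kappa(c)$. Consider the curve
$$w(s)=e^{s\kappa}(w+sz).$$
Up to second order in $s$, the function $q_X(w(s))$ equals
$$q_X(w)+s\big(\beta(X)+q_{[X,\kappa]}(w)\big)+s^2\Big(q_X(z)+\beta([X,\kappa])+\tfrac12q_{[[X,\kappa],\kappa]}(w)\Big). \tag{6}$$

By (3) and (4), the coefficients of $s$ in all $x_\alpha(w(s))$ and $y_j(w(s))$ are $O(\eta')$. Their coefficients of $s^2$ are $O(1)$, and $|x(w)|\lesssim\eta$. Hence the coefficient $\Phi_2$ of $s^2$ in $\Phi(w(s))$ agrees, up to $O(\eta')$, with the coefficient of $s^2$ in $q_{H'}(w(s))$.

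Write $[H',K_\alpha]=\sigma_\alpha X_\alpha$. The real number $\sigma_\alpha$ is $O(1)$ and has the sign of $\alpha(H')$. Then
$$[H',\kappa]=\sum_\alpha\sigma_\alpha(\bar c_\alpha X_\alpha+c_\alpha X_\alpha^*).$$
Put $\Sigma=\sum_\alpha\sigma_\alpha|d_\alpha|^2/(1+y_\alpha)$. The formula for $\beta(X_\alpha)$ and equation (3) give
$$\beta([H',\kappa])=2\Sigma+O(\eta'),\qquad q_{[[H',\kappa],\kappa]}(w)=-2\Sigma+O(\eta').$$
By (6),
$$\Phi_2=q_{H'}(z)+\Sigma+O(\eta'). \tag{7}$$

**Step 4: the negative terms of $\Sigma$ are negligible.** Suppose that $\alpha(H')<0$. We have
$$\sigma_\alpha d_\alpha=\alpha(H')\sum_{a,b}\bar z_b\,(K_\alpha)_{ba}\,(w_0)_a .$$
In a nonzero term, $e_b\notin S$, so $H'_b>0$. Hence $H'_a=H'_b-\alpha(H')>|\alpha(H')|$. Therefore
$$|\sigma_\alpha d_\alpha|\le\sum_{a,b}|z_b|\,|(K_\alpha)_{ba}|\,|H'_aw_a|\le\|z\|\,|K_\alpha^*|_o\,|W^{-1/2}H'w|\lesssim\eta .$$
Thus $\Sigma\ge-O(\eta)$. By (7), $\Phi_2\ge\chi-O(\eta/\chi)\ge\chi/2$ for small enough $\eta$.

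**Step 5: conclusion.** Up to second order, $w(s)=w+su+s^2v$, where
$$u=z+\kappa w,\qquad v=\kappa z+\tfrac12\kappa^2w .$$
Both vectors have norm $O(1)$. We have $\Phi_2=\frac12d^2\Phi_w(u,u)+d\Phi_w(v)$, and $d\Phi_w(v)=O(\eta)$. Hence $d^2\Phi_w(u,u)\ge\chi/2$. Take $\zeta=\chi\,(n/\delta)^{-C}$ for a large absolute constant $C$. ∎

## 5. The ascent procedure

Call a rational vector $w$ **warm** for $(\lambda,H)$ if
$$\Phi(w)\ge-3\tau,\qquad\varepsilon q_H(w)\le6\tau,\qquad\|w\|\le2R .$$
Call it **settled** if
$$\Phi(w)\ge-\tau,\qquad\varepsilon q_H(w)<3\tau,\qquad\|w\|\le R,\qquad|x|^2\le\tau/2 .$$

**Lemma 7.** *From a warm vector, one can compute in polynomial time one of the following:*

* *a cut for $\lambda$;*
* *a settled vector;*
* *a vector that yields, by Lemma 4, a point $p\in\mathcal C$ with $p(I)\ge\frac12$ and $p(H)\ge0$.*

*Proof.* Work in the coordinates $W^{1/2}w$. On the ball of radius $4R$, the derivatives of $\Phi$ and $q_H$ up to order three are $O(1)$. Fix an inverse polynomial step length $s$, small relative to $\eta$ and $\zeta$. Repeat the following.

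1. If $\varepsilon q_H(w)\ge3\tau$, stop.
2. Estimate $\gamma(w)$ well enough to certify that $\gamma(w)\ge\eta/2$ or that $\gamma(w)\le\eta$. In the first case, take a step of length $s$ along the gradient and return to instruction 1.
3. Estimate the largest eigenvalue of the Hessian well enough to certify that it is at least $\zeta/2$ or that it is less than $\zeta$. In the first case, take a step of length $s$ along an approximate top eigenvector, with the better sign, and return to instruction 1. In the second case, stop.

By Taylor's theorem, a gradient step increases $\Phi$ by at least $s\gamma(w)$, and an eigenvector step increases it by at least $\zeta s^2/8$. Each step changes $\varepsilon q_H$ by at most $\tau$. Thus
$$-3\tau\le\Phi\le\varepsilon q_H\le6\tau$$
throughout, and the number of steps is polynomial.

We check that the iterates stay in the ball. Whenever instruction 1 does not stop the procedure, $\Delta=\varepsilon q_H-\Phi<6\tau$, so Lemma 5 applies. Every step that starts at a point with $\|w\|\ge R$ is then a gradient step and gains at least $s\varepsilon/4$. Such steps have total length at most $36\tau/\varepsilon\le1$. Hence $\|w\|\le3R$ at all times.

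Suppose that we stop at instruction 1. Then
$$\Delta\le\varepsilon q_H+3\tau\le2\varepsilon q_H\le12\tau .$$
Lemma 4 gives $p(H)\ge q_H(w)(1-O(\varepsilon))\ge0$.

Suppose that we stop at instruction 3. Estimate $\Phi(w)$ well enough to certify that $\Phi\ge-\tau$ or that $\Phi\le-\tau/2$. In the first case $w$ is settled, by Lemma 5. In the second case Proposition 6 gives a cut.

Finally, consider precision. The numbers $W_a$, $f_\alpha$ and $g_\alpha$ lie between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$. The test in instruction 1 is a rational comparison. All other tests, and all gains, have inverse polynomial margins. So every iterate can be rounded to a fixed polynomial number of bits without affecting the argument. ∎

**Proposition 8.** *Given a rational $H$ with $\lambda(H)=0$, one can in polynomial time either find a cut for $\lambda$, or compute to any prescribed number of bits a point $p\in\mathcal C$ with*
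$$p(I)\ge\tfrac12,\qquad p(H)\ge-1 .$$

*Proof.* **First move to $\lambda$, using the objective $H=0$.** The weights
$$\lambda_t=(1-t)p_0+t\lambda,\qquad0\le t\le1,$$
are $\delta$-separated and satisfy $\lambda_t(I)=1$. The functions $\lambda_t(Z_\alpha)$ and $\lambda_t(h_\alpha)$ are affine in $t$, with values between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$.

For any inverse polynomial $\upsilon$, there is therefore a rational grid from $0$ to $1$, of polynomial size, along which these functions change by factors within $1\pm\upsilon$. For the interior grid points, let $t/(1-t)$ run through a geometric progression.

At $t=0$, a rational approximation of the vector in Lemma 2 is warm. Passing to the next grid point changes $W_a$, $f_\alpha$ and $Y_j$ by factors $1+O(\upsilon)$. For small $\upsilon$, a settled vector at one grid point is thus warm at the next.

Apply Lemma 7 at each grid point. Its third outcome does not occur, since $q_0=0$. A cut for $\lambda_t$ is also a cut for $\lambda$, because it is nonpositive on $p_0\in\mathcal C$. So we obtain either a cut for $\lambda$ or a vector settled for $(\lambda,0)$.

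**Then increase the objective by doubling.** Choose $j\ge0$, polynomially bounded, such that all entries of $2^{-j}H$ have absolute value at most $\tau$. Since $D_a\ge1$, our vector is warm for $(\lambda,2^{-j}H)$.

When the objective is doubled, each $W_a$ grows by a factor between $1$ and $2$. Hence $|x|$ grows by a factor at most $2$, and $y$ is unchanged. For a settled vector,
$$\Phi_{\mathrm{new}}\ge2\Phi_{\mathrm{old}}-2|x_{\mathrm{old}}|^2\ge-3\tau .$$
The other two conditions for warmth are clear. So we can apply Lemma 7 successively to $2^{-j}H,\,2^{-j+1}H,\dots,H$.

If its first or third outcome occurs at any stage, we are done. Otherwise we end with a vector settled for $(\lambda,H)$. This vector has $\Delta<4\tau$ and $q_H\ge-\tau/\varepsilon$. Lemma 4 gives
$$p(H)\ge-\tau/\varepsilon-O(\tau)\ge-1 .\qquad∎$$

## 6. Proofs of the theorem and corollaries

### A separating inequality of polynomial size

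Suppose that $\lambda\notin\mathcal C$. Since $P$ is compact and convex, there is a rational $H$ with $\lambda(H)=0$ and $p(H)<-2$ for all $p\in P$. For this $H$, Proposition 8 must return a cut. Hence there is a set $\mathcal S$ of weights with
$$\mathcal C\subset\operatorname{cone}(\mathcal S),\qquad\lambda\notin\operatorname{cone}(\mathcal S). \tag{8}$$

By the standard size bounds for linear systems, there is a rational $H^*$ of polynomial bit length with $\lambda(H^*)=1$ and $\varphi(H^*)\le0$ for all $\varphi\in\mathcal S$. The element $4(H^*-I)$ lies in $\lambda^\perp$ and is at most $-4$ on $P$.

Also, $P$ lies in a ball of radius $2^{\mathrm{poly}}$. So there is a polynomial bound $B$, computable in advance, with the following property:

> If $\lambda\notin\mathcal C$, the convex set
> $$\mathcal K=\{H\in\lambda^\perp:\ |H|\le2^B,\ \ p(H)\le-3\text{ for all }p\in P\}$$
> contains a ball of radius $2^{-B}$ in $\lambda^\perp$.

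If $\lambda\in\mathcal C$, then $\mathcal K$ is empty.

### The algorithm

We use the central-cut ellipsoid method [GLS, Theorem 3.2.1] in the following form. Let $\mathcal K$ be a closed convex subset of a known ball. Suppose that every rational query point is answered with a rational hyperplane separating it from $\mathcal K$. Then one obtains an ellipsoid of volume at most $2^{-\ell}$ containing $\mathcal K$, using a number of queries and a precision polynomial in $\ell$ and the input size.

Apply this in $\lambda^\perp$. A query with $|H|>2^B$ is separated trivially. For any other query, run Proposition 8. If it returns a cut, output the cut and answer "no".

Otherwise it gives $p\in\mathcal C$ with
$$p(H)\ge-1,\qquad p(\widetilde H)\le-3p(I)\le-\tfrac32\quad\text{for all }\widetilde H\in\mathcal K .$$
A rational approximation of $p$ with error at most $2^{-B-3}$ thus separates $H$ from $\mathcal K$. If this approximation vanishes on $\lambda^\perp$, then $\mathcal K$ is empty, and we answer "yes".

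If no cut appears, continue until the ellipsoid has smaller volume than a ball of radius $2^{-B}$. Then $\lambda\in\mathcal C$, and we answer "yes".

There are polynomially many queries, each of polynomial bit length. This proves the theorem. ∎

### The corollaries

*Corollary A.* Take $G=\prod_k\mathrm{GL}(n_k)$ and $V=\bigotimes_k\mathbb C^{n_k}$, with $I$ acting as the identity. A vector is aligned exactly when its marginals are diagonal with decreasing entries. So $P$ is the set of marginal spectra of pure states.

For the root $\alpha=(i,j)$ of the $k$-th factor, let $Z_\alpha$ be the projection onto coordinates $i$ and $j$ in that factor. For $i<j$,
$$\lambda_i^{(k)}-\lambda_j^{(k)}\ge\delta\lambda_i^{(k)}\ge\tfrac\delta2\big(\lambda_i^{(k)}+\lambda_j^{(k)}\big).$$
So the weight is $\delta/2$-separated.

*Corollary B.* Let $n_1,n_2,n_3\le k$ be the lengths of the three partitions. The multiplicity of $V_\lambda\otimes V_\mu\otimes V_\nu$ in $\operatorname{Sym}^k(\mathbb C^{n_1}\otimes\mathbb C^{n_2}\otimes\mathbb C^{n_3})$ is $g(\lambda,\mu,\nu)$. The highest weights occurring in $\operatorname{Sym}(V)$ form a semigroup. Hence some multiple of $(\lambda,\mu,\nu)$ occurs exactly when $(\lambda,\mu,\nu)\in\mathcal C$. Apply Corollary A with $\delta=1/k$.

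*Corollary C.* Take $V=\bigwedge^k\mathbb C^d$, with occupation operators $\hat n_1,\dots,\hat n_d$ and $I=\frac1k\sum_i\hat n_i$. The root $(i,j)$ moves a basis vector only when exactly one of $i$ and $j$ is occupied. So both $\hat n_i+\hat n_j$ and $2I-\hat n_i-\hat n_j$ are allowed choices of $Z_\alpha$. Choose the one on which $\lambda$ is smaller.

*Corollary D.* Given a rational point, first test the explicit linear constraints and then apply the theorem. This is a strong separation oracle. By (8), the polytope is defined by the explicit constraints together with inequalities of cones generated by weights of the enlarged representation in Lemma 2. All of these have polynomial bit length. For rational polyhedra with such a bound, polynomial-time strong separation implies polynomial-time exact optimization [GLS, Theorem 6.4.9]. ∎

## References

[B1] P. Bürgisser, C. Franks, A. Garg, R. Oliveira, M. Walter, A. Wigderson, *Efficient algorithms for tensor scaling, quantum marginals, and moment polytopes*, FOCS 2018.

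[B2] P. Bürgisser, C. Franks, A. Garg, R. Oliveira, M. Walter, A. Wigderson, *Towards a theory of non-commutative optimization*, FOCS 2019.

[BCMW] P. Bürgisser, M. Christandl, K. Mulmuley, M. Walter, *Membership in moment polytopes is in NP and coNP*, SIAM J. Comput. 46 (2017).

[BDR] M. Bulois, R. Denis, N. Ressayre, *An algorithm to compute the Kronecker cone and other moment cones*, arXiv:2505.08812.

[BVW] V. Baldoni, M. Vergne, M. Walter, *Horn inequalities and quivers*, arXiv:1804.00431.

[BZ] A. Berenstein, A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. 143 (2001).

[CCK] C. Chindris, B. Collins, D. Kline, *Hive-type polytopes for quiver multiplicities and the membership problem for quiver moment cones*, preprint (2022).

[DSW] M. L. Doğan, K. Sakabe, M. Walter, *Convex optimization on moment polytopes: Hadamard mirror descent and efficient algorithms for quantum functionals and other tensor parameters*, arXiv:2609.06633.

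[FR] C. Franks, P. Reichenbach, *Barriers for recent methods in geodesic optimization*, CCC 2021.

[GLS] M. Grötschel, L. Lovász, A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer, 1988.

[HNW] H. Hirai, H. Nieuwboer, M. Walter, *Interior-point methods on manifolds: theory and applications*, FOCS 2023.

[K] A. Klyachko, *Quantum marginal problem and representations of the symmetric group*, arXiv:quant-ph/0409113.

[KT] A. Knutson, T. Tao, *The honeycomb model of $GL_n(\mathbb C)$ tensor products I*, J. Amer. Math. Soc. 12 (1999).

[NM] L. Ness, *A stratification of the null cone via the moment map*, with an appendix by D. Mumford, Amer. J. Math. 106 (1984).

[NP] Y. Nesterov, B. Polyak, *Cubic regularization of Newton method and its global performance*, Math. Program. 108 (2006).

[R] N. Ressayre, *Geometric invariant theory and the generalized eigenvalue problem*, Invent. Math. 180 (2010).

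[VW1] M. Vergne, M. Walter, *Inequalities for moment cones of finite-dimensional representations*, J. Symplectic Geom. 15 (2017); arXiv:1410.8144.

[VW2] M. Vergne, M. Walter, *Moment cone membership for quivers in strongly polynomial time*, preprint (2023).
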